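# Strongly inertial h-cobordisms with periodic fundamental group: a proof without L-group calculations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Manifolds are topological, compact and connected. An h-cobordism $(W;M,M')$ is *strongly inertial* if the natural homotopy equivalence $M'\to M$ is homotopic to a homeomorphism. A finite group is *periodic* if its Sylow subgroups are cyclic or generalized quaternion.

**Theorem** (Jahren–Kwasik [JK2, Theorem 2.4]). *Let $M$ be closed and orientable, of odd dimension $n\ge5$, with finite periodic fundamental group $\pi$. Every strongly inertial h-cobordism from $M$ is a product.*

**Previous work.** The proof in [JK2], the only one I know, follows earlier work on space forms [KS] and abelian groups [JK1]. It compares two surgery exact sequences and needs three facts:

1. The involution on $\mathrm{Wh}(\pi)$ is trivial.
2. The map $L^s_{n+2}(\pi)\to L^h_{n+2}(\pi)$ is onto.
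3. The map $L^s_{n+1}(\pi)\to L^h_{n+1}(\pi)$ is injective on the surgery obstructions of $M\times[0,1]$.

The first two are quoted from [KS]. The third is deduced from Wall's calculations of L-groups of finite 2-groups [W2]. Nicholson's recent treatment of abelian groups [N] has the same structure.

**What is new.** We give a proof that assumes none of these facts and uses no calculation of any L-group. It has two parts.

**Theorem A.** *Let $f:V\to Y$ be a homotopy equivalence of oriented manifolds of dimension $2k\ge6$ which is a homeomorphism on the (possibly empty) boundaries. If $\pi=\pi_1Y$ is finite periodic, then $f$ is simple.*

Fix $\varepsilon=\pm1$. Let $*$ denote conjugate transposition, with $g^*=g^{-1}$ for $g\in\pi$. Call a matrix $X$ *unitary* if $X^*JX=J$, where $J=\left(\begin{smallmatrix}0&1\\ \varepsilon&0\end{smallmatrix}\right)$ in block form.

**Theorem B.** *If $\pi$ is finite periodic, every unitary matrix over $\mathbb Z\pi$ represents $0$ in $\mathrm{Wh}(\pi)$.*

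A retraction of groups reduces A to B in a few lines (§§2–3). This replaces Fact 3 and the comparison of surgery sequences. Theorem B contains Facts 1 and 2, and §4 proves it directly, for both signs at once. The idea is that a unitary matrix has no torsion if it becomes a product of unitary commutators after inverting the primes not dividing $|\pi|$. Section 5 proves the other two theorems of [JK2] by explicit examples.

*Theorem A implies the Jahren–Kwasik theorem.* By homotopy extension, choose a retraction $W\to M$ that is a homeomorphism on $M'$. Pair it with a map $(W;M,M')\to([0,1];0,1)$. The result is a homotopy equivalence $f:W\to M\times[0,1]$ that is a homeomorphism on the boundary, and $\tau(f)=-\tau(W,M)$. Apply Theorem A and the s-cobordism theorem. ∎

### Results used

Write $\mathrm{Nrd}$ for the reduced norm. Its kernel $SK_1(\mathbb Z\pi)$ is also the kernel of $K_1(\mathbb Z\pi)\to K_1(\mathbb Q\pi)$. The first four results are in Oliver's book [O].

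**(K1)** (Wall; [O, 7.4, 7.5].) The torsion subgroup of $K_1(\mathbb Z\pi)$ is $\{\pm1\}\times\pi^{ab}\times SK_1(\mathbb Z\pi)$. The involution is trivial on the free abelian group $\mathrm{Wh}(\pi)/SK_1(\mathbb Z\pi)$.

**(K2)** [O, 14.2, 14.4]. Let $\pi$ be periodic. Then $SK_1(\mathbb Z\pi)=Cl_1(\mathbb Z\pi)$; equivalently, $SK_1$ vanishes for every $p$-adic group ring $\mathbb Z_p\pi$. Moreover $SK_1(\mathbb Z\pi)\cong(\mathbb Z/2)^j$. Here $j$ counts the conjugacy classes of odd order cyclic subgroups whose centralizer has nonabelian Sylow 2-subgroup and which are inverted by no element of $\pi$.

**(K3)** (Bak; [O, §5c].) The involution is trivial on $Cl_1(\mathbb Z\pi)$.

**(K4)** [O, Chapter 11]. The 2-part of $SK_1(\mathbb Z\pi)$ is detected by restriction to the subgroups $O\rtimes Q$ with $O$ cyclic of odd order and $Q$ a 2-group.

These results locate the torsion but do not make it vanish, since for example $SK_1(\mathbb Z[C_3\times Q_8])\ne0$. From surgery theory we use two statements valid for all groups.

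**(S1)** ([Sh, §4]; see also [NNP, §3].) There is a natural exact sequence
$$L^h_{2k+1}(\pi)\longrightarrow\frac{\{\tau\in \mathrm{Wh}(\pi):\bar\tau=-\tau\}}{\{x-\bar x\}}\overset{\partial}{\longrightarrow}L^s_{2k}(\pi).$$
The first map takes the torsion of a representing unitary matrix, with $\varepsilon=(-1)^k$. For $f$ as in Theorem A, the simple surgery obstruction of $f$ is $\partial\tau(f)$.

**(S2)** ([W1, §13B], [R].) The obstruction of a normal map of closed oriented manifolds lies in the image of a homomorphism $\Omega_{2k}(B\pi\times G/\mathrm{Top})\to L^s_{2k}(\pi)$, natural in $\pi$. Gluing on the identity of the target extends this to normal maps that are homeomorphisms on the boundary.

We also use Quillen's localization and dévissage theorems, Lang's theorem, and classical facts about quadratic forms and simple algebras over number fields.

The principle that hermitian K-theory is easy where the involution moves the centre is familiar from the work of Wall and Bak. The local step of Lemma 2 is in the spirit of Taylor's Galois descent for group determinants; compare [IV].

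## 2. Reduction to a product

Let $\tau$ be the torsion of $f$ in Theorem A, or the class of the matrix in Theorem B. In both cases $\tau+\bar\tau=0$. For $f$ this holds because Poincaré duality is simple [W1, Theorem 2.1], and for $X$ because $X^*JX=J$. By (K1), $\tau\in SK_1(\mathbb Z\pi)$, and by (K2), $2\tau=0$.

Restriction to a subgroup replaces $f$ by a finite cover, and a unitary matrix by a larger one. So by (K4) we may assume $\pi=O\rtimes Q$. By (K2) we may assume that $Q$ is generalized quaternion. Then $[Q,Q]$ is cyclic of index 4, and it centralizes $O$ because $\mathrm{Aut}(O)$ is abelian.

Write $O=C\times O'$, where $C$ is the subgroup fixed by $Q$ and $O'=[O,Q]$. Then
$$\pi=C\times H,\qquad H=O'\rtimes Q.$$

We claim that $SK_1(\mathbb ZH)=0$. Suppose a subgroup of $O'$ has nonabelian centralizer in $Q$. That centralizer properly contains $[Q,Q]$, so it has index at most 2. Thus $Q$ acts on the subgroup through a group of order at most 2, fixing only the identity. Some element therefore inverts the subgroup, and the claim follows from (K2).

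We may thus assume $C\neq1$. Let $\rho:\pi\to H\subset\pi$ be the projection. By the claim,
$$\rho\text{ kills }SK_1(\mathbb Z\pi).\tag{1}$$

## 3. Theorem B implies Theorem A

Since $|C|$ is odd, $BH\to B\pi$ is a 2-local homology equivalence. Hence $\rho$ acts as the identity on $\Omega_{2k}(B\pi\times G/\mathrm{Top})_{(2)}$. By (S1) and (S2), $\partial\tau-\partial\rho\tau$ has odd order. But $\rho\tau=0$ and $2\tau=0$, so $\partial\tau=0$.

By (S1), $\tau=[X]+[x]-\overline{[x]}$ with $X$ unitary and $x$ invertible. The last two terms are the class of the unitary matrix
$$h(x)=\begin{pmatrix}x&0\\0&(x^*)^{-1}\end{pmatrix}.$$
Theorem B gives $\tau=0$. ∎

## 4. Proof of Theorem B

Put $\Gamma=\mathbb Z\pi$ and $m=|\pi|$. Let $\Lambda$ be the semilocal ring obtained from $\Gamma$ by inverting all integers prime to $m$. Let $I=\ker(\rho:\Lambda\to\Lambda)$.

Choose a generator $g$ of $C$, and put $\alpha=-(g+g^2+\dots+g^{(|C|-1)/2})$. Since $|C|$ is odd,
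$$I=(g-g^{-1})\Lambda,\qquad(\alpha+\alpha^*)w=w\quad\text{for }w\in I.\tag{2}$$

Let $U_r(R)$ be the group of unitary $2r\times2r$ matrices over $R$, and let $U(R)=\bigcup_rU_r(R)$. We stabilize matrices without comment. Write $\sim$ for equality in the abelianization of $U(\Lambda)$.

Call a matrix $s$ *skew* if $s^*=-\varepsilon s$. For such $s$, the matrices
$$u_+(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad u_-(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix}$$
are unitary. If a unitary matrix has invertible corner $a$, then $ca^{-1}$ and $a^{-1}b$ are skew, and
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=u_-(ca^{-1})\,h(a)\,u_+(a^{-1}b).\tag{3}$$

### 4.1. Row reduction

**Lemma 1.**

(a) *If $s$ is skew with entries in $I$, then $u_\pm(s)\sim1$.*

(b) *If $z\in GL(\Lambda)$ satisfies $z^*=z$ and $\rho(z)=1$, then $h(z)\sim1$.*

(c) *If $X\in U(\Lambda)$ and $\rho(X)=1$, then $X\sim h(a)$ for some $a\in GL(\Lambda)$ with $\rho(a)=1$.*

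*Proof.* (a) By (2), $s=w-\varepsilon w^*$ with $w=\alpha s$. Then $u_+(s\oplus0)$ is the commutator of $h\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $u_+\left(\begin{smallmatrix}0&w\\-\varepsilon w^*&0\end{smallmatrix}\right)$. Conjugation by $J$ gives the statement for $u_-$.

(b) We can write $z=1+st$ with $s,t$ skew and $t$ a central scalar. For $\varepsilon=-1$, take $t=1$. For $\varepsilon=1$, take $t=g-g^{-1}$, write $z-1=tw$, and put $s=\alpha w-\alpha^*w^*$. Applying (3) to $u_+(s)u_-(t)$, and then (a), gives
$$h(z)\sim u_+(s-z^{-1}s)\,u_-(t-tz^{-1})\sim1.$$

(c) Write $X=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in U_r(\Lambda)$. By (a) and (3), it suffices to find a skew $s$ over $I$ for which the corner $a+sc$ of $u_+(s)X$ is invertible. This can be tested in the finite semisimple ring $\Lambda/\mathrm{rad}\,\Lambda$. In the simple factors where $g=1$, the corner is $1$.

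Let $R$ be the product of the other factors. The Lagrangians $L=R^r\oplus0$ and $XL$ have a common Lagrangian complement, as we check factor by factor.

- For two factors exchanged by $*$, this says that two subspaces of equal dimension have a common complement.
- For a factor preserved by $*$, we have $g^*\ne g$. By Morita equivalence we are in a hermitian space over some $\mathbb F_{q^2}$. Split it into orthogonal hyperbolic planes, each meeting both Lagrangians in a line. Each plane has $q+1\ge3$ isotropic lines, so we can choose one different from these two.

The complement has the form $\{(-s_0v,v)\}$ with $s_0$ skew, and transversality to $XL$ says that $a+s_0c$ is invertible. Since $I$ maps onto $R$, we can lift $s_0$ to a matrix $w$ over $I$. Take $s=\alpha w-\varepsilon\alpha^*w^*$. ∎

### 4.2. Real reduced norms

**Lemma 2.** *Let $a\in GL(\Lambda)$ satisfy $\rho(a)=1$ and $\mathrm{Nrd}\,a=\mathrm{Nrd}\,a^*$. Then there is $z\in GL(\Lambda)$ with $z^*=z$, $\rho(z)=1$ and $\mathrm{Nrd}\,z=\mathrm{Nrd}\,a$.*

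*Proof.* **Local step.** Given $\ell\ge1$, we find $y\in GL(\Lambda)$ with $\rho(y)=1$ and
$$\nu:=\mathrm{Nrd}(a)/\mathrm{Nrd}(yy^*)\equiv1\pmod{p^\ell}\quad\text{for all }p\mid m.$$
By (K2), we can choose $r$ so that $a^{-1}a^*$ is a product of commutators in $GL_r(\mathbb Z_p\pi)$ for all $p\mid m$. By the Chinese remainder theorem, it suffices to fix $p$ and find $y$ modulo $p^\ell$. Let $C'$ be the prime-to-$p$ part of $C$, and let $e_0\in\mathbb Z_pC'$ be the idempotent of its trivial character.

Over the factor $e_0\mathbb Z_p\pi$, the matrices with $\rho$-image $1$ form a pro-$p$ group, trivial if $p=2$. So $a^j\equiv1 \pmod{p^\ell}$ there for some odd $j$, and we take $y=a^{(j+1)/2}$.

For the other factor, let $\mathbb W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, and put
$$G=GL_r\big((1-e_0)(\mathbb W/p^\ell)[\pi]\big).$$
In Witt coordinates $G$ is open in an affine space, so it is a connected algebraic group defined over $\mathbb F_p$. Its $\mathbb F_p$-points are the matrices with coefficients in $\mathbb Z/p^\ell$. The nontrivial characters of $C'$ come in pairs $\chi\ne\chi^{-1}$. Choosing one from each pair splits $G$ as $G_1\times G_1^*$, where $*$ is extended $\mathbb W$-linearly.

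Consider the homomorphism
$$G\to G/[G,G],\qquad y\mapsto yy^*.$$
By the splitting, its image consists of all $*$-invariant classes, and so contains the class of $a$. Its kernel is $\{v(v^*)^{-1}:v\in G_1\}\cdot[G,G]$, which is connected. Lang's theorem [La] says that a Frobenius-stable coset of a closed connected subgroup has an $\mathbb F_p$-point. Take $y$ to be such a point in the fibre over $a$. Commutators lift to commutators over $\mathbb W$, which have reduced norm $1$, so $y$ gives the required congruence.

**Global step.** For large $\ell$ we find a hermitian $z_0\in1+m\Lambda$ with $\rho(z_0)=1$ and $\mathrm{Nrd}\,z_0=\nu$. Then $z=y\,\mathrm{diag}(z_0,1,\dots,1)\,y^*$ proves the lemma.

We construct $z_0$ in each simple factor $A$ of $\mathbb Q\pi$. If $g=1$ in $A$, then $\nu=1$ there, and we take $z_0=1$. Otherwise the centre $E$ of $A$ is a totally imaginary quadratic extension of its totally real $*$-fixed field $F$, and $\nu\in F^\times$.

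The Schur index of $A$ is at most 2. Indeed, $O\times[Q,Q]$ is abelian and normal of index 4, so the degree of $A$ divides 4. Suppose $A$ were a division algebra of degree 4.

- If $Q$ does not embed in $A^\times$, its image is generated by elements of order at most 2. It then lies in $\{\pm1\}$, making $A$ commutative.
- If $Q$ embeds, a subgroup $Q_8$ spans a quaternion $E$-algebra. Then $A$ is a tensor product of two quaternion algebras, which over a number field is never a division algebra.

Since $*$ is a positive involution, $A$ has a primitive hermitian idempotent $e$. The algebra $\Delta=eAe$ is $E$ or a quaternion algebra. We take $z_0=1-e+w$, where $w\in\Delta$ is hermitian, has reduced norm $\nu$, and is close to $e$ at the places dividing $m$.

If $\Delta=E$, take $w=\nu e$. Otherwise $\mathrm{Nrd}$ is a nondegenerate quadratic form of rank 4 on the $F$-space of hermitian elements of $\Delta$. At a finite place every such form represents $\nu$. At a real place it is the determinant on hermitian $2\times2$ matrices, which is indefinite. By Hasse–Minkowski, the quadric $\mathrm{Nrd}\,w=\nu$ has an $F$-point, and hence satisfies weak approximation. For large $\ell$ it has the point $\sqrt\nu\,e$, close to $e$, at each place dividing $m$. Approximating these points gives $w$. ∎

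### 4.3. Unitary commutators have no torsion

Let $\mathcal T$ be the category of finite $\Gamma$-modules of order prime to $m$. These have projective dimension at most one. Localization [We, Chapter V] identifies $K_i(\mathcal T)$, for $i\geq 0$, with $\pi_i$ of the fibre of $K(\Gamma)\to K(\Lambda)$. Thus we have an exact sequence
$$K_1(\mathcal T)\to K_1(\Gamma)\to K_1(\Lambda)\to K_0(\mathcal T).\tag{4}$$
The first map lands in $SK_1(\Gamma)$. By dévissage,
$$K_1(\mathcal T)=\bigoplus_{T\text{ simple}}\mathrm{End}(T)^\times.$$

Duality of perfect complexes, denoted $\delta$, acts on (4). On $K_1(\Gamma)$ it is $x\mapsto-\bar x$. On $K_1(\mathcal T)$ it sends $(T,\lambda)$ to its Pontryagin dual $(T^\wedge,\lambda^\wedge)$, because $R\mathrm{Hom}_\Gamma(T,\Gamma)=T^\wedge[-1]$.

**Lemma 3.** *If $X\in U(\Gamma)$ and $X\sim1$, then $[X]=0$ in $K_1(\Gamma)$.*

*Proof.* Choose $r$ so that $X$ is a product of commutators in $U_r(\Lambda)$. The standard representations give a commutative square of spectra
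$$\begin{array}{ccc}\Sigma^\infty_+BU_r(\Gamma)&\longrightarrow&\Sigma^\infty_+BU_r(\Lambda)\\ \downarrow&&\downarrow\\ K(\Gamma)&\longrightarrow&K(\Lambda).\end{array}$$
The form $J$ identifies these representations with their duals. It therefore gives compatible homotopies from the vertical maps to their composites with $\delta$.

The first reduced stable homotopy group of a classifying space is the abelianization of the group. So the class of $X$ dies in the upper right corner, and lifts to $\pi_1$ of the fibre of the top row. The image $y\in K_1(\mathcal T)$ of this lift satisfies $\delta y=y$ and maps to $[X]$. By (1), the same is true of $y'=y-\rho y$.

The projection $\pi\to H$ kills $y'$, and it acts on $\mathcal T$ by taking $C$-coinvariants. So $y'$ involves only simple modules $T$ on which $g\neq1$. If such a $T$ is not self-dual, $\delta$ exchanges its summand with another. If $T$ is self-dual, $\delta$ acts on the finite field $\mathrm{End}(T)$ by an involution, which is nontrivial since it sends $g$ to $g^{-1}$. Norms of finite fields are surjective, so altogether $y'=w+\delta w$ for some $w$.

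Let $x\in SK_1(\Gamma)$ be the image of $w$. Then $[X]=x-\bar x=0$ by (K2) and (K3). ∎

### 4.4. Conclusion

Let $X\in U(\Gamma)$ have class $\tau\in\mathrm{Wh}(\pi)$. By (1), replacing $X$ by $X\rho(X)^{-1}$ does not change $\tau$, so assume $\rho(X)=1$. By (K1), the class of $X$ in $K_1(\Gamma)$ then lies in $C\times SK_1(\Gamma)$. Since $2\tau=0$, we may replace $X$ by $X^{|C|}$ and assume also that $\mathrm{Nrd}\,X=1$.

By Lemma 1(c), $X\sim h(a)$ with $\rho(a)=1$. Taking reduced norms gives $\mathrm{Nrd}\,a=\mathrm{Nrd}\,a^*$. Choose $z$ as in Lemma 2. Then $X\sim h(z^{-1}a)$ by Lemma 1(b), and $z^{-1}a$ is trivial in $K_1(\mathbb Q\pi)$.

The last map of (4) factors through $K_1(\mathbb Q\pi)$, because the localization $\Gamma[1/m]\to\mathbb Q\pi$ has the same category $\mathcal T$ of torsion modules. So $z^{-1}a$ agrees, modulo commutators in $GL(\Lambda)$, with some $x\in GL(\Gamma)$, and $[x]\in SK_1(\Gamma)$. Hence $Xh(x)^{-1}\sim1$. Lemma 3, (K2) and (K3) give
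$$[X]=[x]-\overline{[x]}=0.$$
This proves Theorem B, and with it Theorem A and the Jahren–Kwasik theorem. ∎

## 5. The two existence theorems

This section is independent of §§2–4. Let $SI(M)$ be the set of torsions of strongly inertial h-cobordisms from $M^n$. It contains the group $D(M)=\{x+(-1)^n\bar x\}$ of torsions of doubles [Mi].

**Proposition** ([JK2, Theorem 2.5]). *In every even dimension $n\ge6$ there is a closed oriented $M$ with finite cyclic fundamental group and $0\ne D(M)\ne SI(M)$.*

*Proof.* Take $M=(S^3/C_5)\times S^{n-3}$. Let $g$ generate $C_5$. The element $u=g+g^{-1}-1$ is a unit, with inverse $g^2+g^{-2}-1$. The matrices
$$\begin{pmatrix}2-g-g^{-1}&1\\1&-g-g^2-g^3-g^4\end{pmatrix},\qquad\begin{pmatrix}g^2-g^{-2}&1\\-1&g^2-g^{-2}\end{pmatrix}$$
have the forms $\psi+\psi^*$ and $\psi-\psi^*$ respectively, and their determinants are $-u$ and $u$.

Apply Wall realization [W1, Theorem 5.8 and §17D] to $M\times[0,1]$, using the matrix of the appropriate symmetry. This gives a homotopy equivalence $W\to M\times[0,1]$ which is the identity on the boundary and has torsion $\pm[u]$. So $W$ is strongly inertial, with torsion $\mp[u]$.

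The unit $u$ has augmentation $1$, and takes the value $(\sqrt5-3)/2<0$ at $g=e^{2\pi i/5}$. Hence it is not of the form $\pm g^jv\bar v$, so $[u]\notin D(M)$. Since this value does not have modulus $1$, the element $2[u]\in D(M)$ is nonzero. ∎

**Proposition** ([JK2, Theorem 2.6]). *In every odd dimension $n\ge5$ there is a closed nonorientable $M$ with finite cyclic fundamental group and $SI(M)\ne0$.*

*Proof.* Take $M=(S^3\times S^{n-3})/C_8$, where $C_8=\langle g\rangle$ acts freely by rotations on $S^3$ and $g$ acts by a reflection on $S^{n-3}$. The involution is now $\bar g=-g^{-1}$. Put
$$u=2-g^4+(g-g^3)(1-g^4).$$
Then $u\bar u=(5-4g^4)-(4-4g^4)=1$. The double of an h-cobordism with torsion $[u]$ therefore has torsion $[u]-[\bar u]=2[u]$. This is nonzero, since $u$ takes the value $3+2\sqrt2$ at $g=e^{\pi i/4}$. ∎

These last examples are doubles, so they say nothing about $SI(M)/D(M)$. Units of cyclic 2-groups are used similarly in [N, Theorem B].
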